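\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\setlist[enumerate]{topsep=1ex,itemsep=0ex,leftmargin=5ex,label={\arabic*)}}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LE}{\mathrm{LE}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Sep}{\mathcal{S}}
\newcommand{\mL}{\mathsf{L}}
\newcommand{\mR}{\mathsf{R}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
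\begin{center}
\textbf{LOGARITHMIC CORRECTIONS FOR LOOP-ERASED RANDOM WALKS\\
AT THE CRITICAL DIMENSION}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $S$ be a random walk on a countable group, and $B(n)$ the expected number of intersections of its first $n$ steps with an independent copy. Suppose $B$ is unbounded and slowly varying, with a mild bound on the remainder. We find the length of the loop-erased walk up to a factor $1+o(1)$. For symmetric $S$ it is $cnB(n)^{-1/3}$. This proves the correction $(\ln n)^{-1/3}$ for long-range walks on $\ZZ^d$ of index $\alpha=d/2$, where only simulations were available, and for walks on all groups of quartic growth. Without symmetry the exponent is no longer $1/3$: for $1/2$-stable steps with skewness $\beta$ it is $(1-\beta^2)/(3-\beta^2)$. We also obtain the scaling limit, and parallel results for cut times and non-intersection probabilities. No pointwise asymptotics of the Green function are needed.

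\medskip\noindent\emph{Keywords and phrases.} Loop-erased random walk, critical dimension, stable law, cut times, slow variation.

\medskip\noindent\emph{2020 Mathematics Subject Classification.} 60G50, 60K35, 82B41.
\end{abstract}

\section{Introduction}
Let $\Gamma$ be a countable group with identity $o$, and let $S_0=o$, $S_n=X_1\cdots X_n$ be the random walk whose i.i.d.\ steps have law $\mu$. Write $S[m,n]$ for the path $(S_m,\ldots,S_n)$ and also for its set of points. Denote by $\LE(\omega)$ what remains of a path $\omega$ when its loops are erased in the order of their creation. Our subject is the length of $\LE(S[0,n])$ at the critical dimension, where two independent walks only just intersect infinitely often. To make this precise, put
\[
G_{m,n}=\sum_{m\le t<n}\mu^{*t},\qquad G_n=G_{0,n},\qquad G=G_{0,\infty},
\]
let $\check f(x)=f(x^{-1})$, and with the inner product of $\ell^2(\Gamma)$ define
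\begin{equation}\label{e:BD}
B(n)=\ip{G_n}{G},\qquad
D(n)=\ip{G_n}{\check G}=\sum_{t\ge0}\min(t+1,n)\,\PP\{S_t=o\}.
\end{equation}
These are the expected numbers of intersections of $S[0,n)$ with an independent infinite walk of step law $\mu$ and $\check\mu$, respectively. If $\mu$ is symmetric, then $B=D$. Both functions are extended to $[1,\infty)$ by linear interpolation. Two conditions will be imposed.
\begin{enumerate}[label={\arabic*.}]
\item Divergent intersections:
\begin{equation}\label{e:H1}
B(n)<\infty\ \text{ for all } n,\qquad B(n)\to\infty .
\end{equation}
\item Slow variation with remainder: for some $p>2$, as $n\to\infty$,
\begin{equation}\label{e:H2}
B(2n)/B(n)=1+O\big((\ln B(n))^{-p}\big).
\end{equation}
\end{enumerate}
Since $B(1)=G(o)$, the walk is transient, so $\eta=\LE(S[0,\infty))$ is well defined.

The loop-erased walk was introduced by Lawler \cite{L80}. For simple random walk on $\ZZ^4$, he proved that it converges to Brownian motion \cite{L86}, and later that the fraction of unerased steps has order $(\ln n)^{-1/3}$ \cite{L95}. Lawler, Sun and Wu \cite{LSW} sharpened the order to an asymptotic equivalence. The corresponding exponent for cut times and for non-intersection of two walks is $1/2$ \cite{L91,L92}; see \cite{Aiz,FF} for renormalization group approaches to such intersections. For general walks on groups, Lyons, Peres and Schramm \cite{LPS} proved that $\eta$ meets an independent copy of $S$ infinitely often whenever $\sum G(x)^2=\infty$, but gave no rates.

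For walks on $\ZZ^d$ attracted to an $\alpha$-stable law, the critical case is $\alpha=d/2$. It was recently simulated by Xiao, Pan, Fan and Deng \cite{XPFD}. They observed logarithmic corrections, with fitted exponents $0.40(1)$, $0.37(2)$ and $0.23(2)$ for $d=1,2,3$. To our knowledge the exponent has not been determined in this case, nor on any non-abelian nilpotent group.

One obstacle is that the four-dimensional proofs rely on Harnack's inequality and on pointwise estimates of $G$. For heavy-tailed steps such estimates may be false. Indeed, for $d=1$ and $\alpha=1/2$, regular variation of the tails does not imply the strong renewal theorem, that is, the expected asymptotics of $G(x)$ \cite{Wil,CD}. A second obstacle is that without symmetry the two sums in \eqref{e:BD} differ, and both affect the answer.

We keep the plan of \cite{L95,LSW}: the chance of hitting a loop-erased path is expressed through the chance that three walks avoid one, which gives a closed equation for the latter. What is new is that this equation, Theorem \ref{t:tool}, is derived from $\ell^2$ bounds on time blocks of $G$ alone, and with the orientation of each walk recorded.

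To state the results, say that time $i$ \emph{survives} up to time $h\in[i,\infty]$ if
\[
\LE(S[0,i])\cap S(i,h]=\emptyset.
\]
The points of $\LE(S[0,h])$ are, in order, the $S_i$ with $i$ surviving up to $h$. For such $i$, $\LE(S[0,i])$ is an initial segment of $\LE(S[0,h])$. Let $L_{n,h}$ be the number of $i\le n$ that survive up to $h$. Thus $L_{n,n}$ is the number of points of $\LE(S[0,n])$. Define
\begin{equation}\label{e:rho}
\rho_n=\exp\Big\{-\int_1^n\frac{\dd D}{B+2D}\Big\}.
\end{equation}

\begin{theorem}\label{t:LE}
Let \eqref{e:H1}--\eqref{e:H2} hold. Then there is $c_{\mL}\in(0,\infty)$ such that
\[
\frac{L_{n,n}}{n\rho_n}\to c_{\mL},\qquad \frac{L_{n,\infty}}{n\rho_n}\to c_{\mL}\qquad\text{in }L^2 .
\]
If $\check S$ is an independent walk with step law $\check\mu$, then $\PP\{\LE(\check S[0,\infty))\cap S[1,n]=\emptyset\}\sim c_{\mL}\rho_n$. For symmetric $\mu$, $\rho_n=[B(n)/B(1)]^{-1/3}$.
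\end{theorem}

\begin{remark}
Condition \eqref{e:H2} holds whenever $B(2n)-B(n)=O(B(n)^{1-\delta})$ for some $\delta>0$. We make no claim for slowly varying $B$ that violate \eqref{e:H2}.
\end{remark}

As a consequence, loop erasure affects the scaling limit only through a deterministic change of speed.

\begin{theorem}\label{t:limit}
Let $\Gamma=\ZZ^d$ and \eqref{e:H1}--\eqref{e:H2} hold. If $(S_{\lfloor nt\rfloor}/a_n)_{t\ge0}$ converges in distribution in the Skorokhod $J_1$ topology, then $(\eta_{\lfloor c_{\mL}n\rho_nt\rfloor}/a_n)_{t\ge0}$ converges to the same limit.
\end{theorem}

The proof also covers paths that are not loop-erased. Let $K_{n,h}$ be the number of $i\le n$ with $S[0,i]\cap S(i,h]=\emptyset$, and $S'$ an independent copy of $S$.

\begin{theorem}\label{t:cut}
Let \eqref{e:H1}--\eqref{e:H2} hold. Then there are $c_{\mR},c'_{\mR}\in(0,\infty)$ such that, both for $h=n$ and for $h=\infty$,
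\[
\frac{K_{n,h}}{n}\exp\Big\{\int_1^n\frac{\dd D}{B+D}\Big\}\to c_{\mR}\qquad\text{in }L^2,
\]
and
\[
\PP\{S[0,n]\cap S'[0,n]=\{o\}\}\sim c'_{\mR}\exp\Big\{-\int_1^n\frac{\dd B}{B+D}\Big\}.
\]
For symmetric $\mu$, both integrals equal $\frac12\ln[B(n)/B(1)]$.
\end{theorem}

We next evaluate the integrals for stable walks. No local regularity of $\mu$ is assumed.

\begin{prop}\label{p:stable}
Let $\Gamma=\ZZ^d$, $1\le d\le4$, and suppose $\mu$ is not concentrated on a coset of a proper subgroup. Suppose $S_n/a_n$ converges to a genuinely $d$-dimensional strictly stable law with index $\alpha=d/2$ and characteristic function $e^{-\Psi}$, and that $n^2/a_n^d\asymp(\ln n)^\gamma$ for some $\gamma\ge-1$. Then \eqref{e:H1}--\eqref{e:H2} hold, $B(n)$ is asymptotic to a positive multiple of $\sum_{t\le n}t/a_t^d$, and
\[
\frac{D(n)}{B(n)}\to\kappa:=\frac{\int\mathrm{Re}(\Psi^{-2})}{\int|\Psi|^{-2}},
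\]
where both integrals are over the unit sphere. Moreover, for $r=1,2$,
\[
\int_1^n\frac{\dd D}{B+rD}=\Big[\frac{\kappa}{1+r\kappa}+o(1)\Big]\ln B(n),\qquad
\int_1^n\frac{\dd B}{B+rD}=\Big[\frac{1}{1+r\kappa}+o(1)\Big]\ln B(n).
\]
\end{prop}

\begin{example}
Let $d\le3$ and $\mu(x)\propto|x|^{-3d/2}$ for $x\ne0$. More generally, let $\mu$ be any symmetric law as in Proposition \ref{p:stable} with $a_n=n^{2/d}$. Then $B(n)$ is asymptotic to a multiple of $\ln n$, so
\[
L_{n,n}\big/\big(n(\ln n)^{-1/3}\big)\to c\in(0,\infty)\qquad\text{in }L^2.
\]
By Theorem \ref{t:limit}, $\eta$ converges to the stable process, and it takes of order $R^{d/2}(\ln R)^{-1/3}$ steps to travel a distance $R$. The exponent is therefore $1/3$ in each of the dimensions simulated in \cite{XPFD}. \qed
\end{example}

\begin{example}
Let $d=1$, with $\mu$ aperiodic as in Proposition \ref{p:stable} and $\PP\{\pm X_1>x\}=(c_\pm+o(1))x^{-1/2}$, where $c_++c_->0$. Put $\beta=(c_+-c_-)/(c_++c_-)$. Then $\Psi(\xi)$ is a multiple of $|\xi|^{1/2}(1-\mathrm{i}\beta\,\mathrm{sgn}\,\xi)$, so $\kappa=(1-\beta^2)/(1+\beta^2)$. Hence, in probability,
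\[
L_{n,n}=n(\ln n)^{-\frac{1-\beta^2}{3-\beta^2}+o(1)},\qquad
K_{n,n}=n(\ln n)^{-\frac{1-\beta^2}{2}+o(1)}.
\]
The non-intersection probability is $(\ln n)^{-(1+\beta^2)/2+o(1)}$. All three exponents vary continuously with the skewness. \qed
\end{example}

Finally, we consider walks with finite variance. Part 2) below includes the discrete Heisenberg group.

\begin{prop}\label{p:var}
Suppose the support of $\mu$ generates $\Gamma$.
\begin{enumerate}
\item If $\Gamma=\ZZ^4$ and $\mu$ has mean zero and finite variance, then \eqref{e:H1}--\eqref{e:H2} hold and $\rho_n\sim c(\ln n)^{-1/3}$ for some $c>0$. Both integrals in Theorem \ref{t:cut} equal $\frac12\ln\ln n$ plus a convergent term.
\item If $\Gamma$ is finitely generated, its balls of radius $R$ have size $\asymp R^4$, and $\mu$ is symmetric with finite second moment in the word metric, then \eqref{e:H1}--\eqref{e:H2} hold and $B(n)\asymp\ln n$.
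\end{enumerate}
\end{prop}

Section \ref{s:tool} formulates the estimates for one block of time. The three theorems are deduced from them in Section \ref{s:thm}, and the estimates themselves are proved in Section \ref{s:tech}. Section \ref{s:prop} treats the two propositions.

\section{Bounds for one-block contribution}\label{s:tool}
Until the end of Section \ref{s:tech}, \eqref{e:H1}--\eqref{e:H2} are in force. Fix $s\in(1/p,1/2)$. Both $f\ll g$ and $f=O(g)$ mean $|f|\le Kg$, with $K$ depending only on $\mu$, $p$, $s$ and any indicated subscripts. Put
\[
b_k=\exp(k^s),\qquad \eps_k=k^{s-1},\qquad n_k=\min\{n\in\mathbb N:B(n)\ge b_k\}.
\]
Then $\sum\eps_k^2<\infty$. All statements involving $k$ are for large $k$. The symbol $\nu_k$ stands for any quantity that is $O_M(b_k^{-M})$ for every $M$. This class is preserved by square roots, tail sums, bounded shifts of $k$, and multiplication by powers of $b_k$. Also $\nu_k\ll\eps_k^2b_k^{-3}$. Write $\Delta B_k=B(n_{k+1})-B(n_k)$, and likewise for other functions. Lemma \ref{l:green} will show that
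\begin{equation}\label{e:scales}
B(n_k)\sim b_k,\qquad D(n_k)\ll b_k,\qquad \Delta B_k+\Delta D_k\ll\eps_kb_k,\qquad n_k/n_{k+1}=\nu_k .
\end{equation}

A walk has \emph{type} $+$ or $-$ according as its step law is $\mu$ or $\check\mu$. Accordingly, write $G^+=G$ and $G^-=\check G$. Two models are treated together. In model $\mL$ the \emph{trace} $\TT\omega$ of a path $\omega$ is the set of points of $\LE(\omega)$. In model $\mR$ it is the set of points of $\omega$.

A \emph{star} of type $\sigma$ consists of four independent walks from $o$: two walks $W,W^1$ of type $\sigma$, and two walks $W^2,W^3$ of type $-\sigma$. Let $\Lambda_l=\TT W[0,l]$. For $l\le\infty$ and $\bt=(t_1,t_2,t_3)$ with $t_a\le\infty$, consider the conditions
\begin{enumerate}[label={(C\arabic*)},leftmargin=8ex]
\item $W^1[1,t_1)\cap\Lambda_l\subset\{o\}$;
\item $W^2[1,t_2)\cap\Lambda_l=\emptyset$;
\item $W^3[1,t_3)\cap\Lambda_l=\emptyset$ in model $\mL$, and $o\notin W[1,l]$ in model $\mR$.
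\end{enumerate}
Given $J\subset\{1,2,3\}$, let $A(l,\bt)$ be the event that the conditions with numbers in $J$ hold. If all $t_a$ equal $t$, write $A(l,t)$. Call $W^a$ \emph{active} if it appears in one of these conditions. Let $r_1$ be the number of active walks of type $\sigma$, and $r_2$ the number of type $-\sigma$. Put
\[
Z_k=\PP(A(\infty,n_k)).
\]
The star is \emph{full} if $J=\{1,2,3\}$. In that case denote $Z_k$ by $q_k^\sigma$, and let $q_k=q_k^+$.

The following theorem is the basis of all the results.

\begin{theorem}\label{t:tool}
For each model, type $\sigma$ and set $J$, the following are true.
\begin{enumerate}
\item $q_k\ll 1/b_k$ and $Z_k\gg b_k^{-3}$.
\item Fix an integer $c\ge1$. If $n_{k-c}\le\min(l,t_a)\le n_{k+c}$ for every $a$, then
\[
\PP(A(l,\bt))=[1+O_c(\eps_k)]Z_k.
\]
\item $Z_{k+1}/Z_k=1-q_k(r_1\Delta B_k+r_2\Delta D_k)+O(\eps_k^2)$.
\end{enumerate}
\end{theorem}

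For the laws of large numbers we also need a bound that is uniform in the beginning of the path.

\begin{prop}\label{p:past}
Let $\sigma=-$ and $J=\{2\}$. For $n_{k-1}\le i\le n_{k+1}$ and $i+n_{k-3}\le h\le\infty$, let $E=\{\TT S[0,i]\cap S(i,h]=\emptyset\}$. Then
\[
\PP(E)=[1+O(\eps_k)]Z_k,\qquad \PP(E\mid S[0,n_{k-3}])\le[1+O(\eps_k)]Z_k .
\]
\end{prop}

\section{Proofs of limit theorems}\label{s:thm}
We first solve the recursion in Theorem \ref{t:tool}. Put $C=B+2D$ in model $\mL$ and $C=B+D$ in model $\mR$.

\begin{lemma}\label{l:solve}
We have $q_k=[1+O(\eps_k)]/C(n_k)$. For each $\sigma$ and $J$ there is $c\in(0,\infty)$ such that, as $k\to\infty$, uniformly for $n_k\le n\le n_{k+1}$,
\[
Z_k\sim c\exp\Big\{-\int_1^n\frac{r_1\,\dd B+r_2\,\dd D}{C}\Big\}.
\]
\end{lemma}
\begin{proof}
For the full star, $r_1B+r_2D=C$. Let $x_k=1/q_k$. Since $q_k\Delta C_k\ll\eps_k$, part 3) of Theorem \ref{t:tool} gives
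\[
x_{k+1}=x_k+\Delta C_k+O(\eps_k^2x_k).
\]
Thus $y_k=|x_k-C(n_k)|$ satisfies $y_{k+1}\le[1+O(\eps_k^2)]y_k+O(\eps_k^2b_k)$. As $\sum\eps_k^2<\infty$,
\[
y_k\ll1+\sum_{j<k}j^{2s-2}\exp(j^s)\ll\eps_kb_k,
\]
which proves the first claim. By \eqref{e:scales}, $C=[1+O(\eps_k)]C(n_k)$ on $[n_k,n_{k+1}]$. Using part 3) again,
\[
\ln\frac{Z_{k+1}}{Z_k}=-\int_{n_k}^{n_{k+1}}\frac{r_1\,\dd B+r_2\,\dd D}{C}+O(\eps_k^2).
\]
The errors are summable and the integral is $O(\eps_k)$. The second claim follows.
\end{proof}

\begin{remark}
For simple random walk on $\ZZ^4$, $B(n^2)\sim(8/\pi^2)\ln n$. The first claim then agrees with the constant $\pi^2/24$ found in \cite{LSW}.
\end{remark}

\subsection{Proof of Theorems \ref{t:LE} and \ref{t:cut}}
The two avoidance probabilities in the theorems are $\PP(A(\infty,n+1))$ in model $\mL$ with $\sigma=-$, $J=\{2\}$, and $\PP(A(n,n+1))$ in model $\mR$ with $\sigma=+$, $J=\{1\}$. Their asymptotics follow from Lemma \ref{l:solve} and part 2) of Theorem \ref{t:tool}.

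Now take $\sigma=-$ and $J=\{2\}$ in either model. Let $n_k\le n<n_{k+1}$, $h\in\{n,\infty\}$, and
\[
Y_i=\one\{\TT S[0,i]\cap S(i,h]=\emptyset\},\qquad Y=\sum_{i\le n}Y_i.
\]
Then $Y$ is $L_{n,h}$ or $K_{n,h}$. By Lemma \ref{l:solve} it suffices to show that $Y/(nZ_k)\to1$ in $L^2$.

By Proposition \ref{p:past}, $\EE Y_i=[1+O(\eps_k)]Z_k$ for $n_{k-1}\le i\le n-n_{k-1}$. The other indices form a fraction $\nu_k$ of all. Since $Z_k\gg b_k^{-3}$, it follows that $\EE Y\sim nZ_k$.

Next suppose that $i$, $i'-i-1$ and $n-i'$ are all at least $n_{k-1}$, and put $u=n_{k-3}$. If $Y_i=1$, then $\TT S[0,i']\supset\TT S[i+1,i']$. Therefore
\[
Y_iY_{i'}\le\one\{\TT S[0,i]\cap S(i,i+1+u]=\emptyset\}\;\one\{\TT S[i+1,i']\cap S(i',h]=\emptyset\}.
\]
Condition on $S[0,i+1+u]$, which determines the first factor. Apply the second bound of Proposition \ref{p:past} to the walk restarted at time $i+1$, and then the first bound to the first factor. This gives $\EE Y_iY_{i'}\le[1+O(\eps_k)]Z_k^2$. The other pairs $i\le i'$ form a fraction $\nu_k$ of all. Hence $\EE Y^2\le[1+o(1)](nZ_k)^2$, as required.

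\subsection{Proof of Theorem \ref{t:limit}}
Let $i_0<i_1<\cdots$ be the times that survive forever, so that $\eta_j=S_{i_j}$. By \eqref{e:scales}, $\rho_n$ is slowly varying. Theorem \ref{t:LE} then gives $L_{\lfloor nt\rfloor,\infty}/(c_{\mL}n\rho_n)\to t$ in probability for each $t>0$. By monotonicity,
\[
n^{-1}i_{\lfloor c_{\mL}n\rho_nt\rfloor}\to t
\]
in probability, uniformly for $t$ in compact sets. Composition $(x,y)\mapsto x\circ y$, with $y$ nondecreasing, is $J_1$-continuous at each pair whose second member is continuous and strictly increasing \cite[Th.~13.2.2]{Whitt}. The continuous mapping theorem completes the proof.

\section{Proofs of technical tools}\label{s:tech}
\subsection{Lemmas for Theorem \ref{t:tool}}
The first lemma contains everything we use about the Green function. Here $\|\cdot\|$ is the $\ell^2$ norm.

\begin{lemma}\label{l:green}
The relations \eqref{e:scales} hold. So do the following, uniformly in $y,z\in\Gamma$ and the types $\sigma,\tau$.
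\begin{enumerate}
\item $\sup G_{n,\infty}\ll B(n)/n$. In particular, $n_{k-1}\sup G_{n_k/2,\infty}=\nu_k$.
\item $\sum_xG^\sigma(x)G^\tau_n(yxz)\ll B(n)$, and $\|G_{n_k}\|^2\asymp b_k$.
\item $\sum_xG^\sigma(x)G^\tau_{n_{k-c},n_{k+c}}(yxz)\ll_c\eps_kb_k$.
\item If $m\ge n_k/2$ and $w\le2n_{k-1}$, then $\|G_{m,m+w}\|=\nu_k$ and $\ip{G^\sigma}{G^\tau_{m,m+w}}=\nu_k$.
\item Let $f=G^\sigma_{m,n}$ with $n_k/2\le m\le n\le n_{k+5}$. Let $Y$ be the position after $w\le n_{k-1}$ steps of a walk from $o$ of either type. Then
\[
\EE\|f(Y^{-1}\,\cdot)-f\|^2+\EE\|f(\cdot\,Y)-f\|^2=\nu_k .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
We have $B(n_k-1)<b_k\le B(n_k)\le B(2n_k-2)$. By \eqref{e:H2}, $\ln B(n_k)=k^s+O(k^{-sp})$. As $sp>1$,
\[
\ln B(n_{k+1})-\ln B(n_k)\sim s\eps_k.
\]
Each doubling of $n\ge n_k$ increases $\ln B(n)$ by $O(k^{-sp})$. Therefore $\ln(n_{k+1}/n_k)\gg k^{s+sp-1}$, and so $n_k/n_{k+1}=\nu_k$. The assertions on $D$ in \eqref{e:scales} are special cases of 2) and 3). Below we use repeatedly that
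\[
\|G_{m,n}\|^2\le\ip{G_{m,n}}{G}=B(n)-B(m),\qquad \sum_xG_{m,n}(x)=n-m,
\]
with $B(0)=0$.

1) Pointwise, $nG_{n,2n}\le G_{2n}*G_{2n}\le\|G_{2n}\|^2\le B(2n)$. Apply this to $n,2n,4n,\ldots$ and sum, using \eqref{e:H2}.

2) Write $G^\sigma=G^\sigma_n+G^\sigma_{n,\infty}$. Use Cauchy--Schwarz for the first part and 1) for the second. For the norm, note that
\[
B(n_{k-1})\le\|G_{n_k}\|^2+n_{k-1}\sup G_{n_k,\infty}.
\]

3) Split $G^\sigma$ at times $n_{k-c-1}$ and $n_{k+c+1}$. The outer parts contribute $\nu_k$ by 1). By Cauchy--Schwarz, the middle part contributes at most $B(n_{k+c+1})-B(n_{k-c-1})$.

4) Convolution with $\mu$ is a contraction of $\ell^2$, so $\|G_{m,m+w}\|$ is nonincreasing in $m$. Take $w=2n_{k-1}$. The $\lfloor n_k/(2w)\rfloor$ functions $G_{lw,(l+1)w}$ with $(l+1)w\le n_k/2$ are nonnegative, and their sum is at most $G_{n_k}$. Hence
\[
\lfloor n_k/(2w)\rfloor\,\|G_{m,m+w}\|^2\le B(n_k),
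\]
which gives the first claim. For the second, split $G^\sigma$ at time $n_k$ and argue as in 2).

5) Neither norm changes when $Y$ is replaced by $Y^{-1}$, so we may let $Y$ have type $\sigma$. Then $\EE f(Y^{-1}\,\cdot)=\EE f(\cdot\,Y^{-1})=G^\sigma_{m+w,n+w}$. Each expectation in 5) therefore equals $2\ip{f}{G^\sigma_{m,m+w}-G^\sigma_{n,n+w}}$, and 4) applies.
\end{proof}

Part 1) of the next lemma is Lawler's reversal property \cite[Lemma 7.2.1]{L91}. Part 2) is a version that leaves the beginning of the path unchanged.

\begin{lemma}\label{l:rev}
Let $U$ be a walk, fix $i$, and let $W_t=U_i^{-1}U_{i-t}$ for $0\le t\le i$.
\begin{enumerate}
\item $U_i^{-1}\TT U[0,i]$ has the same law as $\TT W[0,i]$.
\item Let $u<v\le i$. There is a set $\tilde\Lambda$, determined by $U[0,i]$, such that $(U[0,u],U_i,\tilde\Lambda)$ has the same law as $(U[0,u],U_i,\TT U[0,i])$. On the event $U[0,u]\cap U[v,i]=\emptyset$, it has the form
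\[
\tilde\Lambda=\Theta\cup U_i\,\TT W[0,l],\qquad \Theta\subset U[0,u],\quad i-v\le l\le i-u .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
In model $\mR$ take $\tilde\Lambda=U[0,i]$. Now consider model $\mL$. The \emph{backward erasure} of a finite path is obtained by reversing it, erasing loops, and reversing again.

Let $P$ be the transition matrix of $U$. For finite $F\subset\Gamma$ and $0<z<1$, let $P_F$ be its restriction to $F$. By Cramer's rule, the generating function of the loops at $x$ inside $F$ is
\[
g_F(x)=(I-zP_F)^{-1}(x,x)=\det(I-zP_{F\setminus\{x\}})/\det(I-zP_F).
\]
Fix a self-avoiding path $\gamma=(\gamma_0,\ldots,\gamma_e)$ in $F$. The paths in $F$ with loop erasure $\gamma$ have generating function
\[
z^e\prod_{j<e}P(\gamma_j,\gamma_{j+1})\prod_{j\le e}g_{F\setminus\{\gamma_0,\ldots,\gamma_{j-1}\}}(\gamma_j).
\]
For the backward erasure, $F\setminus\{\gamma_{j+1},\ldots,\gamma_e\}$ appears instead. In both cases the last product telescopes to $\det(I-zP_{F\setminus\gamma})/\det(I-zP_F)$. Compare coefficients and let $F$ increase. It follows that the two erasures have the same law for a walk of fixed length, conditioned on its endpoints and on avoiding any given set. This proves 1).

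For 2), let $\gamma=\LE(U[0,u])$, and let $\gamma_e$ be its earliest point that lies in $U[u,i]$. Let $T$ be the last time in $[u,i]$ at which $U$ is at $\gamma_e$, and put $\Theta=\gamma[0,e]$. Then $\LE(U[0,i])$ consists of $\Theta$ followed by $\LE(U[T+1,i])$, the latter being empty if $T=i$. Let $\tilde\Lambda$ be the union of $\Theta$ and the backward erasure of $U[T+1,i]$.

Given $e$, $T<i$, $U[0,T+1]$ and $U_i$, the path $U[T+1,i]$ is a walk conditioned on its endpoints and on avoiding $\Theta$. This gives the equality in law. On the stated event $T<v$, and we take $l=i-T-1$.
\end{proof}

We next split a hitting event according to the first contact, as in \cite{LSW}. Let $U,V$ be independent walks of types $\sigma,\tau$. Fix $h\le\infty$ and $m<n$. For $i\le h$ and $m\le j<n$, define the \emph{star seen from} $(i,j)$ as follows. Put
\[
W_t=U_i^{-1}U_{i-t},\qquad W^3_t=U_i^{-1}U_{i+t},\qquad t_3=h-i+1.
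\]
The walks $V_j^{-1}V_{j+t}$ and $V_j^{-1}V_{j-t}$ have opposite types. Assign to them the lengths $n-j$ and $j-m+1$, respectively. Call the one of type $-\sigma$ $W^1$ and the other $W^2$, and call their lengths $t_1,t_2$. If the backward walks are continued with independent steps, this is a star of type $-\sigma$. Let $\mathcal C_{i,j}$ be the event $A(i,\bt)$ for the full star, with $\Lambda_i$ replaced by $U_i^{-1}\TT U[0,i]$. Then
\begin{equation}\label{e:contact}
\one\{\TT U[0,h]\cap V[m,n)\ne\emptyset\}=\sum_{i\le h}\ \sum_{m\le j<n}\one\{U_i=V_j\}\,\one_{\mathcal C_{i,j}} .
\end{equation}
Indeed, (C3) says in model $\mL$ that $i$ survives up to $h$, and in model $\mR$ that $U_i$ is a new point. Given this and $U_i=V_j$, conditions (C1) and (C2) say that $U_i$ is the earliest point of the trace lying in $V[m,n)$, and that $j$ is the last (if $\tau=\sigma$) or the first (if $\tau=-\sigma$) time in $[m,n)$ at which $V$ is there.

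For independent walks $U,V$ from $o$, define
\[
Q(w)=\frac1{w^2}\sum_{z\in\Gamma}\PP\{\TT U[0,w)\cap zV[0,w)\ne\emptyset\}.
\]
The upper bound below uses the reverse second moment method of \cite{Sal,LPS}.

\begin{lemma}\label{l:Q}
$Q(w)$ does not depend on the types of $U$ and $V$. In both models $Q(n_k)\ll1/b_k$. In model $\mR$, $Q(w)\ge1/(4B(w))$. In model $\mL$,
\[
Q(w)\ge\big(\EE|\TT U[0,w)|/w\big)^2/(4B(w)).
\]
\end{lemma}
\begin{proof}
We have $w^2Q(w)=\EE|\Xi|$, where $\Xi=\TT U[0,w)\cdot V[0,w)^{-1}$. Time reversal of $V$ translates $\Xi$ on the right. By Lemma \ref{l:rev}, time reversal of $U$ translates it, in law, on the left. So we may let both walks have type $+$.

Let $N_z(w)$ be the number of $(i,j)\in[0,w)^2$ with $U_i=zV_j$. Since $U_iV_j^{-1}=U_{i'}V_{j'}^{-1}$ if and only if $U_i^{-1}U_{i'}=V_j^{-1}V_{j'}$,
\begin{equation}\label{e:Nz}
\sum_z\EE N_z(w)^2\le w^2\|G_w+\check G_w\|^2\le4w^2B(w).
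\end{equation}
The sum $\sum_{z\in\Xi}N_z(w)$ equals $w^2$ in model $\mR$, and is at least $w|\TT U[0,w)|$ in model $\mL$. Cauchy--Schwarz and \eqref{e:Nz} give the lower bounds.

For the upper bound it is enough to consider model $\mR$. Put
\[
M_{i,j}=\EE[N_z(2w)\mid U[0,i],V[0,j]],\qquad i,j<w.
\]
If $U_i=zV_j$, then $M_{i,j}\ge\|G_w\|^2$. By independence, $\max_jM_{i,j}$ is a submartingale in $i$. Two applications of Doob's inequality give $\EE\max_{i,j}M_{i,j}^2\le16\,\EE N_z(2w)^2$. Thus
\[
\PP\{z\in\Xi\}\le16\,\EE N_z(2w)^2/\|G_w\|^4.
\]
Take $w=n_k$, sum over $z$, and use \eqref{e:Nz} and Lemma \ref{l:green} 2).
\end{proof}

The next lemma says that each additional intersection in a block costs a factor $\eps_k$.

\begin{lemma}\label{l:block}
Fix $c\ge1$ and let $I=[n_{k-c},n_{k+c})$. Let $U,V,V'$ be independent walks with arbitrary types and starting points. Let $H$ and $H'$ be the events that $U[0,\infty)$ meets $V(I)$ and $V'(I)$, respectively. For $z\in\Gamma$, put
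\begin{align*}
\Pi&=\{(i,j):i\ge0,\ j\in I,\ V_j=U_iz\},\\
\Pi'&=\{(i,j)\in\Pi:U[0,i]\cap V[n_{k-c},j-n_{k-c}]\ne\emptyset\}.
\end{align*}
Then, with constants depending on $c$ but not on $z$ or the starting points,
\begin{enumerate}
\item $\EE|\Pi|\ll\eps_kb_k$ and $\EE|\Pi|^2\ll b_k^2$;
\item $\PP(H)\ll\eps_k$ and $\PP(H\cap H')\ll\eps_k^2$;
\item $\EE[|\Pi|;H']+\EE|\Pi'|\ll\eps_k^2b_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
1) The first bound is Lemma \ref{l:green} 3). For the second, count the pairs $(i,j),(i',j')\in\Pi$ with $j\le j'$. By the Markov property and Lemma \ref{l:green} 2), those with $i\le i'$ contribute $O(b_k\EE|\Pi|)$. For those with $i>i'$, sum over $x=U_{i'}$ and $y=U_{i'}^{-1}U_i$. If $U,V$ have types $\sigma,\tau$ and $n=n_{k+c}$, their contribution is at most
\[
\sum_yG^\sigma(y)G^\tau_n(z^{-1}y^{-1}z)\sum_xG^\sigma(U_0^{-1}x)G^\tau_n(V_0^{-1}xyz)\ll b_k^2 .
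\]

2) Let $w=n_{k-c-1}$. For $l\ge0$ and $n_{k-c}-w<j<n_{k+c}$, put
\[
\chi_{l,j}=\one\{U[l,l+w)\cap V[j,j+w)\ne\emptyset\}.
\]
Condition on $y=U_l^{-1}V_j$. By Lemma \ref{l:Q} for model $\mR$ and Lemma \ref{l:green} 3),
\begin{equation}\label{e:chi}
\frac1{w^2}\sum_{l,j}\EE\chi_{l,j}\le Q(w)\sup_y\sum_{l,j}\PP\{V_j=U_ly\}\ll\eps_k .
\end{equation}
The event $H_0=\{U[0,w)\cap V(I)\ne\emptyset\}$ has probability $\nu_k$. Outside $H_0$, an intersection $U_{l_0}=V_{j_0}$ with $j_0\in I$ forces $\chi_{l,j}=1$ for the $w^2$ pairs with $l_0-w<l\le l_0$ and $j_0-w<j\le j_0$. Hence $\PP(H)\ll\eps_k$.

Let $T,T'$ be the first times at which $U$ is in $V(I)$, $V'(I)$, respectively. Given $V$, $T$ is a stopping time for $U$. If $T\le T'<\infty$, then $U[T,\infty)$ meets $V'(I)$. Since the bound just proved is uniform in the starting points, $\PP\{T\le T'<\infty\}\ll\eps_k^2$. The case $T'\le T$ is symmetric.

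3) Consider $\EE[|\Pi|;H']$. By the strong Markov property at $T'$, the pairs with $i\ge T'$ contribute $O(\PP(H')\eps_kb_k)$. If $i<T'<\infty$, then $U[i,\infty)$ meets $V'(I)$. By the Markov property at $i$, these pairs contribute $O(\eps_k\EE|\Pi|)$.

Next, $\EE[|\Pi|;H_0]=\nu_k$ by 1) and Cauchy--Schwarz. Outside $H_0$, the argument in 2) gives
\[
|\Pi'|\le\frac1{w^2}\sum_{l,j}\chi_{l,j}\;\#\{(i,j')\in\Pi:i\ge l,\ j'\ge j+n_{k-c}\}.
\]
Condition on $U[0,l+w]$ and $V[0,j+w]$, which determine $\chi_{l,j}$. By Lemma \ref{l:green} 1) and 3), the expected number of the pairs $(i,j')$ is $\nu_k$ for $i<l+w$ and $O(\eps_kb_k)$ for $i\ge l+w$. Now use \eqref{e:chi}.
\end{proof}

\begin{remark}\label{r:cond}
Part 2) remains true, uniformly, after conditioning on the first $u\le n_{k-c-1}$ steps of the walks. Indeed, the conditional probability that $V(I)$ or $V'(I)$ meets $U[0,u]$ is $\nu_k$. For the rest, restart the walks at time $u$ and replace $c$ with $c+1$.
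\end{remark}

We return to stars. Let $\FF_u$ be generated by the first $u$ steps of the four walks. Let $\Sep_k$ be the event that
\[
W'[0,n_j]\cap W''[n_{j+1},\infty)=\emptyset
\]
for all $j\ge k$ and all walks $W',W''$ of the star, equal or not. By Lemma \ref{l:green} 1), $\PP(\Sep_k^c)=\nu_k$. Put
\[
A_k^*=A(n_{k+2},n_k)\in\FF_{n_{k+2}}.
\]

\begin{lemma}\label{l:sep}
Let $l\ge n_{k+2}$ and all $t_a\ge n_k$. On $\Sep_{k-1}$, the event $A(l,\bt)$ occurs if and only if $A_k^*$ occurs and no active $W^a[n_k,t_a)$ meets $\Lambda_l$. In particular, $\PP(A_k^*)=Z_k+\nu_k$, and $A_k^*\subset A_{k-3}^*$ on $\Sep_{k-4}$.
\end{lemma}
\begin{proof}
On $\Sep_{k-1}$ no walk visits $o$ from time $n_k$ on. So it suffices to show that for $x\in W^a[0,n_k]$, whether $x\in\Lambda_l$ does not depend on $l\ge n_{k+2}$. The last visit of $W$ to $x$, if any, is at a time $i<n_{k+1}$. This settles model $\mR$. In model $\mL$, $x\in\Lambda_l$ if and only if $\LE(W[0,i])\cap W(i,l]=\emptyset$. This does not depend on $l$, because $W$ avoids $W[0,i]$ from time $n_{k+2}$ on.
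\end{proof}

\begin{lemma}\label{l:reg}
Parts 1) and 2) of Theorem \ref{t:tool} hold. Moreover, $Z_{k+1}=[1+O(\eps_k)]Z_k$ and $q_k^-=[1+O(\eps_k)]q_k^+$.
\end{lemma}
\begin{proof}
Suppose $l\ge n_{k+2}$, $t_a\ge n_k$ and $\min(l,t_a)\le n_{k+c}$ for every $a$. On $\Sep_{k-4}$, Lemma \ref{l:sep} gives $A(l,\bt)\subset A_k^*$. On their difference, $A_{k-3}^*$ occurs and some $W^a[n_k,n_{k+c+1})$ meets $W[0,\infty)$. Since $A_{k-3}^*\in\FF_{n_{k-1}}$, Remark \ref{r:cond} yields
\begin{equation}\label{e:sand}
Z_k-O_c(\eps_k)Z_{k-3}-\nu_k\le\PP(A(l,\bt))\le Z_k+\nu_k .
\end{equation}

Apply \eqref{e:contact} to $U[0,w)$ and $zV[0,w)$, where $U$ has type $-\sigma$, and sum over $z$. Exactly one $z$ satisfies $U_i=zV_j$, and $\mathcal C_{i,j}$ does not depend on $z$. By Lemma \ref{l:rev} 1),
\begin{equation}\label{e:count}
Q(w)=\frac1{w^2}\sum_{i,j<w}\PP(A(i,\bt))
\end{equation}
for the full star of type $\sigma$, with $\{t_1,t_2\}=\{w-j,j+1\}$ and $t_3=w-i$. If $w=n_k$, then for all but a fraction $\nu_k$ of the pairs, $i$ and all $t_a$ lie in $[n_{k-1},n_k]$. By \eqref{e:sand},
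\[
Q(n_k)\le q_{k-3}^\sigma+\nu_k.
\]
In model $\mR$, Lemma \ref{l:Q} now gives $q_k^\sigma\gg1/b_k$ for both types. By (C2) for that model,
\[
\PP\{U[0,i]\cap U(i,n_k)=\emptyset\}\gg1/b_k,\qquad i<n_k.
\]
Every such cut time survives, so $\EE|\LE(U[0,n_k))|\gg n_k/b_k$. Lemma \ref{l:Q} then gives $q_k^\sigma\gg b_k^{-3}$ in model $\mL$. Thus in all cases $Z_k\ge q_k^\sigma\gg b_k^{-3}$.

We may now absorb $\nu_k$ in \eqref{e:sand}. Taking $l=\infty$ and $t_a=n_{k+1}$, we get for a constant $K$
\[
0\le Z_k-Z_{k+1}\le K\eps_kZ_{k-3}.
\]
Since $Z_k\gg b_k^{-3}$, the sequence does not decay geometrically. So $Z_{k-3}\le2Z_k$ for some arbitrarily large $k$. For such $k$,
\[
Z_{k+3}\ge Z_k-3K\eps_kZ_{k-3}\ge(1-6K\eps_k)Z_k\ge Z_k/2 .
\]
By induction the same holds at $k+3,k+6,\ldots$. By monotonicity, $Z_{k+1}=[1+O(\eps_k)]Z_k$ for all large $k$.

Part 2) of Theorem \ref{t:tool} now follows from \eqref{e:sand}, applied with $k-c-2$ in place of $k$ and $2c+2$ in place of $c$. Inserting it into \eqref{e:count} gives $Q(n_k)=[1+O(\eps_k)]q_k^\sigma$ for both types. By Lemma \ref{l:Q}, the remaining claims follow.
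\end{proof}

The last lemma evaluates the probability of hitting the trace during a block, given the remote past.

\begin{lemma}\label{l:hit}
Let $U,V$ be independent walks from $o$ of types $\sigma,\tau$. Let $u=n_{k-3}$, $m=n_k$ and $n\in\{n_{k+2},n_{k+3}\}$. Put $\Delta=B(n)-B(m)$ if $\sigma=\tau$, and $\Delta=D(n)-D(m)$ otherwise. Let $E$ be an event determined by $U[0,u]$, $V[0,u]$ and variables independent of $(U,V)$. Then, uniformly in $E$,
\[
\PP\big(E\cap\{\TT U[0,\infty)\cap V[m,n)\ne\emptyset\}\big)=[q_k\Delta+O(\eps_k^2)]\,\PP(E)+\nu_k .
\]
\end{lemma}
\begin{proof}
\emph{Step 1: restricting the times.} By \eqref{e:contact} with $h=\infty$, the left side equals
\begin{equation}\label{e:sum}
\sum_{i,j}\PP(E\cap\{U_i=V_j\}\cap\mathcal C_{i,j}).
\end{equation}
Put $I_U=[n_{k-1},n_{k+4})$ and $I_V=[m+n_{k-1},n-n_{k-1})$. By Lemma \ref{l:green} 1) and 4), the sum of $\PP\{U_i=V_j\}$ over the pairs in \eqref{e:sum} with $i\notin I_U$ or $j\notin I_V$ is $\nu_k$. From now on $(i,j)\in I_U\times I_V$.

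\emph{Step 2: passing to a single star.} In each term of \eqref{e:sum}, we may replace $\TT U[0,i]$ with the set $\tilde\Lambda$ of Lemma \ref{l:rev} 2), where $v=n_{k-2}$. In model $\mR$ this changes nothing. In model $\mL$, the term depends on $U[0,i]$ only through $U[0,u]$, $U_i$ and the trace.

Let $\mathcal G$ be the event that $U[0,u]$ meets neither $U[v,\infty)$ nor $V[m,\infty)$. Then $\PP(\mathcal G^c)=\nu_k$. By Lemma \ref{l:block} 1) and Cauchy--Schwarz, altering the events $\mathcal C_{i,j}$ outside $\mathcal G$ changes the sum by $\nu_k$ only.

On $\mathcal G\cap\{U_i=V_j\}$, the part $\Theta$ of $\tilde\Lambda$ meets neither $U[i,\infty)$ nor $V[m,n)$. There $\mathcal C_{i,j}$ coincides with $A(l,\bt)$ for the full star seen from $(i,j)$, with some random $l\in[n_{k-2},i-u]$. Here all $t_a\ge n_{k-1}$. Let $\underline A_{i,j}$ and $\overline A_{i,j}$ be the intersection and the union of the events $A(l,\bt)$ over this range of $l$. Up to $\nu_k$, \eqref{e:sum} lies between the two sums obtained by replacing $\mathcal C_{i,j}$ with $\underline A_{i,j}$ and with $\overline A_{i,j}$.

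Denote by $W'$ the backward walk of $V$, which is one of $W^1,W^2$. Then
\begin{equation}\label{e:pin}
U_i=V_j\iff W'_{j-u}=W_{i-u}\,z,\qquad z=U_u^{-1}V_u .
\end{equation}
Apart from $E$ and $z$, only steps of $U,V$ made after time $u$ are now involved. Hence all terms can be computed with one and the same star of type $-\sigma$, independent of $(E,U_u,V_u)$. Let $N$ be the number of $(i,j)\in I_U\times I_V$ satisfying the right side of \eqref{e:pin} for this star. By Lemma \ref{l:block} 1), $\EE N^2\ll b_k^2$. So we may also assume $\Sep_{k-8}$, at a further cost $\nu_k$.

\emph{Step 3: removing the distant constraints.} By Lemma \ref{l:sep}, on $\Sep_{k-8}$,
\[
\overline A_{i,j}\subset A^*_{k-4},\qquad A^*_{k-4}\setminus\underline A_{i,j}\subset A^*_{k-7}\cap F_{i,j}.
\]
Here $F_{i,j}$ is the event that $W[n_{k-5},i-u]$ meets $W'[n_{k-4},j-m]$, or meets $W^a[n_{k-4},n_{k+5})$ for one of the two walks $W^a$ other than $W'$.

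Condition on $E$, $z$ and $\FF_{n_{k-5}}$, the last of which determines $A^*_{k-7}$. Restart the star at time $n_{k-5}$ and apply Lemma \ref{l:block} 3) with $c=5$. The bound on $\Pi'$ covers the first alternative in $F_{i,j}$, since $(j-u)-(j-m)\ge n_{k-5}$. The bound involving $H'$ covers the second. Thus the conditional expectation of the number of pairs counted by $N$ for which $F_{i,j}$ occurs is $O(\eps_k^2b_k)$. By Lemma \ref{l:reg}, $\PP(A^*_{k-7})\ll1/b_k$. Consequently, \eqref{e:sum} equals
\begin{equation}\label{e:main}
\EE[N;E\cap A^*_{k-4}]+O(\eps_k^2)\PP(E)+\nu_k .
\end{equation}

\emph{Step 4: the main term.} Recall that $v=n_{k-2}$, so $A^*_{k-4}\in\FF_v$. Let $f$ be the sum of the $t$-step distributions of type $-\sigma$ over $t\in I_U-u-v$. Let $g$ be the corresponding sum for type $-\tau$ over $t\in I_V-u-v$. Then
\[
\EE[N\mid\FF_v,E,U_u,V_u]=\sum_xf(W_v^{-1}xU_u)\,g((W'_v)^{-1}xV_u).
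\]
We have $\|f\|^2+\|g\|^2\ll b_k$. Apply Lemma \ref{l:green} 5), with $k-1$ in place of $k$, to each of the four translations. By Cauchy--Schwarz, the right side differs from $\ip fg$ by a random variable whose absolute value has mean $\nu_k$. By Lemma \ref{l:green} 1) and 4),
\[
\ip fg=\ip{G^{-\sigma}}{G^{-\tau}_{m,n}}+\nu_k=\Delta+\nu_k .
\]
So the expectation in \eqref{e:main} is $\Delta\,\PP(A^*_{k-4})\PP(E)+\nu_k$. Finally, $\PP(A^*_{k-4})=[1+O(\eps_k)]q_k$ and $q_k\Delta\ll\eps_k$, by Lemma \ref{l:reg} and \eqref{e:scales}. This completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{t:tool}}
By Lemma \ref{l:reg}, only part 3) remains. Write $A_k=A(\infty,n_k)$. Let $E^a_{k,l}$ be the event that $W^a[n_k,n_l)$ meets $\Lambda_\infty$, and let $E_{k,l}$ be the union of these events over the active walks. Since $\PP(\Sep_{k-9}^c)=\nu_k\ll\eps_k^2Z_k$, inclusions between events need only be checked on $\Sep_{k-9}$. By Lemma \ref{l:sep},
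\[
Z_{k+2}-Z_{k+3}=\PP(A_k\cap E')+\nu_k,\qquad E'=E_{k,k+3}\setminus E_{k,k+2}\subset E_{k+2,k+3}.
\]

We first replace $A_k$ with $A^*_{k-5}$. On $\Sep_{k-9}$,
\[
A_k\subset A^*_{k-5},\qquad A^*_{k-5}\setminus A_k\subset A^*_{k-8}\cap F,
\]
where $F$ is the event that some active $W^a[n_{k-5},n_k)$ meets $W[0,n_{k+1}]$. We have $A^*_{k-8}\in\FF_{n_{k-6}}$ and $F\in\FF_{n_{k+1}}$. Conditioning first on $\FF_{n_{k+1}}$ and then on $\FF_{n_{k-6}}$, Remark \ref{r:cond} gives
\[
\PP(A^*_{k-8}\cap F\cap E_{k+2,k+3})\ll\eps_k^2\,\PP(A^*_{k-8})\ll\eps_k^2Z_k.
\]
Therefore
\begin{equation}\label{e:diff}
Z_{k+2}-Z_{k+3}=\PP(A^*_{k-5}\cap E_{k,k+3})-\PP(A^*_{k-5}\cap E_{k,k+2})+O(\eps_k^2Z_k).
\end{equation}

Let $l\in\{k+2,k+3\}$, and note that $A^*_{k-5}\in\FF_{n_{k-3}}$. By Remark \ref{r:cond}, the conditional probability given $\FF_{n_{k-3}}$ that two of the events $E^a_{k,l}$ occur is $O(\eps_k^2)$. Apply Lemma \ref{l:hit} to each active walk, with $U=W$, $V=W^a$ and $E=A^*_{k-5}$. By inclusion--exclusion,
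\[
\PP(A^*_{k-5}\cap E_{k,l})=\PP(A^*_{k-5})\,q_k\big\{r_1[B(n_l)-B(n_k)]+r_2[D(n_l)-D(n_k)]\big\}+O(\eps_k^2Z_k).
\]
Substitute this into \eqref{e:diff}. By Lemma \ref{l:reg}, $\PP(A^*_{k-5})=[1+O(\eps_k)]Z_{k+2}$ and $q_k=[1+O(\eps_k)]q_{k+2}$. Since $q_k(\Delta B_{k+2}+\Delta D_{k+2})\ll\eps_k$, we obtain part 3) with $k+2$ in place of $k$.

\subsection{Proof of Proposition \ref{p:past}}
Let $W_t=S_i^{-1}S_{i-t}$ and $W^2_t=S_i^{-1}S_{i+t}$. By Lemma \ref{l:rev} 1), $\PP(E)=\PP(A(i,h-i+1))$. The first claim thus follows from part 2) of Theorem \ref{t:tool}.

For the second claim, let $u=n_{k-3}$ and $v=n_{k-2}$. Condition on $S[0,u]$, and replace $\TT S[0,i]$ with the set $\tilde\Lambda$ of Lemma \ref{l:rev} 2). The conditional probability that $S[v,\infty)$ meets $S[0,u]$ is $\nu_k$, uniformly. Outside this event, $\tilde\Lambda\cap S(i,h]=\emptyset$ implies $A(l,h-i+1)$ for some $l\in[n_{k-2},i-u]$. The union of these events is independent of $S[0,u]$. By Lemma \ref{l:sep}, its probability is at most
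\[
\PP(A^*_{k-4})+\nu_k=[1+O(\eps_k)]Z_k,
\]
as desired.

\section{Proofs of Propositions}\label{s:prop}
\subsection{Proof of Proposition \ref{p:stable}}
Let $\phi_\lambda$ be the density with characteristic function $e^{-\lambda\Psi}$. The sequence $a_n$ is regularly varying with index $1/\alpha$. By the lattice local limit theorem \cite{Rv},
\[
\sup_x\big|a_n^d\,\mu^{*n}(x)-\phi_1(x/a_n)\big|\to0.
\]
Let $t=i+j$. Then $\ip{\mu^{*i}}{\mu^{*j}}\le\sup\mu^{*\max(i,j)}\ll a_t^{-d}$. If $t\to\infty$ and $j/t\to\lambda\in(0,1)$, then
\[
a_t^d\ip{\mu^{*i}}{\mu^{*j}}=\EE[a_t^d\mu^{*j}(S_i)]\to\int\phi_\lambda\phi_{1-\lambda}.
\]
Put $H(n)=\sum_{t\le n}t/a_t^d$. It has order $(\ln n)^{\gamma+1}$ if $\gamma>-1$, and $\ln\ln n$ if $\gamma=-1$. The difference $B(2n)-B(n)$, and also the terms of $B(n)$ and $D(n)$ with $t\ge n$, are bounded by a multiple of
\[
n\sum_{t\ge n}a_t^{-d}\ll(\ln n)^\gamma\ll H(n)/\ln n .
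\]
Summing over $t<n$ and using bounded convergence in $\lambda$,
\[
\frac{B(n)}{H(n)}\to\int_0^1\!\!\int\phi_\lambda\phi_{1-\lambda}\,\dd\lambda>0,\qquad
\frac{D(n)}{H(n)}\to\phi_1(0).
\]
This proves \eqref{e:H1}--\eqref{e:H2}.

The function $\Psi$ is homogeneous of degree $\alpha=d/2$, with positive real part away from $0$. For $\mathrm{Re}\,z>0$,
\[
\int_0^\infty e^{-r^\alpha z}r^{d-1}\,\dd r=\frac1{\alpha z^2},\qquad
\int_0^1\frac{\dd\lambda}{(\lambda z+(1-\lambda)\bar z)^2}=\frac1{|z|^2}.
\]
By Fourier inversion and polar coordinates, the two limits above are the same multiple of $\int|\Psi|^{-2}$ and $\int\mathrm{Re}(\Psi^{-2})$, respectively. Hence $D/B\to\kappa$. With $C=B+rD$, integration by parts gives
\[
\int_1^n\frac{\dd D}{C}=O(1)+\int_1^n\frac DC\,\dd\ln C=\Big[\frac\kappa{1+r\kappa}+o(1)\Big]\ln B(n).
\]
The other integral is treated in the same way.

\subsection{Proof of Proposition \ref{p:var}}
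1) Let $\hat\mu$ be the characteristic function of $\mu$, and $\psi=1-\hat\mu$. On $[-\pi,\pi]^4$ we have $|\psi(\xi)|\asymp|\xi|^2$. At $0$, $\psi$ is asymptotic to a positive definite quadratic form. Since $1/\psi$ is integrable,
\[
B(n)=\frac1{(2\pi)^4}\int\frac{1-\hat\mu^n}{|\psi|^2}\,\dd\xi,\qquad
D(n)=\frac1{(2\pi)^4}\int\frac{1-\hat\mu^n}{\psi^2}\,\dd\xi .
\]
Near $0$, $|1-\hat\mu^n|\ll n|\xi|^2$ and $|\hat\mu|^n\le e^{-\delta n|\xi|^2}$ for some $\delta>0$. Therefore
\[
B(n)=\frac1{(2\pi)^4}\int_{|\xi|>n^{-1/2}}|\psi|^{-2}\,\dd\xi+O(1).
\]
So $B(n)$ is asymptotic to a positive multiple of $\ln n$, and $B(2n)-B(n)=O(1)$. This gives \eqref{e:H1}--\eqref{e:H2}.

As the mean is zero, $|\mathrm{Im}\,\psi(\xi)|\ll\EE\min(|\xi||X_1|,|\xi|^3|X_1|^3)$. Hence
\[
|B(n)-D(n)|\ll\int\frac{|\mathrm{Im}\,\psi|}{|\psi|^3}\,\dd\xi
\ll\EE\int_0^\infty\frac{\min(y|X_1|,y^3|X_1|^3)}{y^3}\,\dd y\ll\EE|X_1|^2 .
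\]
For $C=B+rD$, both $B$ and $D$ thus equal $C/(1+r)$ plus a bounded function. Since $C$ increases to $\infty$, integration by parts shows that $\int_1^n\dd B/C$ and $\int_1^n\dd D/C$ both equal $(1+r)^{-1}\ln C(n)$ plus a convergent term. Taking $r=2$ and $r=1$ gives the claims.

2) Under the assumptions, $\PP\{S_{2t}=o\}\asymp t^{-2}$. This is proved in \cite{HSC} for finitely supported $\mu$, and extends to symmetric $\mu$ with finite second moment by \cite{PSC}. By symmetry and Cauchy--Schwarz, $\PP\{S_{2t+1}=o\}\le\PP\{S_{2t}=o\}$. Since $B=D$, \eqref{e:BD} gives $B(n)\asymp\ln n$ and
\[
B(2n)-B(n)\le n\sum_{t\ge n}\PP\{S_t=o\}=O(1).
\]
Conditions \eqref{e:H1}--\eqref{e:H2} follow.

\end{document}
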